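# Proof of the Sign Reversal of the Magnetic Correlation in a Dissipative Fermi Gas beyond Double Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on-site two-body loss drives the SU($\mathcal N$) Fermi-Hubbard model to ferromagnetic Dicke states on extended lattices, and we bound the time this takes. On any finite lattice, the number of singlet pairs obeys an exponential bound whose rate is fixed by a two-atom problem, whatever the filling and the initial state. The rate is positive exactly when no singlet of two atoms is dark. This holds on every open chain, including the whole crossover from double wells to a uniform lattice, and on every connected lattice with a generic potential. For the uniform open chain of $L$ sites, the Liouvillian gap is of order $L^{-3}$, and the optimal rate at finite density is of order $L^{-2}$. We deduce an explicit time after which the averaged nearest-neighbor correlation of a chain is ferromagnetic.

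---

Two-body loss can turn an antiferromagnet into a ferromagnet, because it removes only spin singlets [1,2]. Honda *et al.* observed this sign reversal with six-component $^{173}$Yb in double wells, and found a small ferromagnetic signal in one-dimensional (1D) lattices [3]. The long-time state is expected to be a Dicke state, whose spin wave function is fully symmetric. That limit was not reached in Ref. [3], and in an earlier experiment it was inferred from the atom number [4].

Beyond double wells, the theory has been incomplete. Dicke states are known to be dark [1,5–7], but this does not imply that the gas reaches them. Foss-Feig *et al.* proved that two-component fermions in a 1D harmonic trap have no other dark states, and checked this numerically for a Hubbard chain. They also noted that it fails for separable Hamiltonians in higher dimensions [1]. Uniqueness has recently been proved for a related postselected circuit at half filling [8].

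Relaxation rates are known in particular sectors. Spin waves at unit filling decay at a rate of order $L^{-2}$ [5,7], and numerical checks on small systems indicate that they are the slowest modes at that filling [7]. Two particles on a ring have modes with rates of order $L^{-3}$ and $L^{-5}$, as well as dark singlets if $L$ is even [9]. To our knowledge, there is no bound on the relaxation time of a general many-body state.

In this Letter, we prove such bounds for all fillings, interactions, loss rates, and numbers $\mathcal N\ge2$ of spin components. We use the master equation of Ref. [3] on a lattice of $L$ sites, with $\hbar=1$:

$$
\frac{d\rho}{d\tau}=i[\rho,H]+\frac12\sum_{j,\sigma\ne\sigma'}\Big(L_{j\sigma\sigma'}\rho L_{j\sigma\sigma'}^\dagger-\frac12\{L_{j\sigma\sigma'}^\dagger L_{j\sigma\sigma'},\rho\}\Big),\tag{1}
$$

$$
H=\sum_{i,j,\sigma}h_{ij}c_{i\sigma}^\dagger c_{j\sigma}+UD,\qquad D=\frac12\sum_{j,\sigma\ne\sigma'}n_{j\sigma}n_{j\sigma'}.\tag{2}
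$$

Here $L_{j\sigma\sigma'}=\sqrt{2\gamma}\,c_{j\sigma}c_{j\sigma'}$ with $\gamma>0$, and the Hermitian matrix $h$ contains the tunneling and any spin-independent potential. We write $\tilde U=U-i\gamma$. The results are analytical, and the proofs are in the Supplemental Material (SM).

*Setup.—* For $n$ atoms, let $P_{ab}$ exchange the spins of atoms $a$ and $b$. The number of singlet pairs, counted at all distances, is

$$
Q=\sum_{a<b}\Pi_{ab},\qquad \Pi_{ab}=\frac{1-P_{ab}}2.\tag{3}
$$

The kernel of $Q$ is the Dicke manifold, and all other eigenvalues are at least 1 (Sec. S.1). Thus $\langle Q\rangle$ bounds the probability of not being in a Dicke state. Initially, $\langle Q\rangle_0\le(\mathcal NL)^2/2$.

For two-atom orbital wave functions $\varphi(x,y)$, let $h_2=h\otimes1+1\otimes h$, and let $\delta$ project onto $x=y$. We define $g\ge0$ by

$$
g^2=\min_{\omega\in\mathbb R,\ \varphi}\Big[\|(h_2-\omega)\varphi\|^2+|\tilde U|^2\|\delta\varphi\|^2\Big],\tag{4}
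$$

where $\varphi$ is normalized and symmetric. Then $g=0$ exactly when some symmetric eigenfunction of $h_2$ vanishes on the diagonal. This condition depends only on $h$.

*Reduction of the many-body dynamics to two atoms.—* Our first result holds on every lattice (Sec. S.2).

**Theorem 1.** For every initial state and all $\tau\ge0$,

$$
\langle Q\rangle_\tau\le3\langle Q\rangle_0\,e^{-r\tau},\qquad r=\frac{2\gamma g^2}{3\mathcal N|\tilde U|^2}.\tag{5}
$$

All initial states approach the Dicke manifold if and only if $g>0$.

The difficulty is that collisions with other atoms disturb the motion of a singlet pair. However, each such collision also exposes the pair to loss. We show that the total disturbance is bounded by a fixed multiple of $-d\langle Q\rangle/d\tau$, independently of the atom number.

For one double well with tunneling $t_d$ and $|\tilde U|\ge4t_d$, which is the regime of Ref. [3], one has $g=2t_d$. Then $r=2\Gamma/(3\mathcal N)$, where $2\Gamma=8\gamma t_d^2/|\tilde U|^2$ is the strong-coupling singlet loss rate of Refs. [2,3]. Equation (5) therefore extends the double-well law to any lattice, as a bound, with $2t_d$ replaced by $g$.

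Equation (4) is a quantitative Hautus test from control theory [10]. The proof uses a modified Lyapunov function, as in hypocoercivity. Related methods have been applied to the mixing of other open quantum systems [11].

*Dimerized chains and higher dimensions.—* We next determine lattices with $g>0$ (Secs. S.3 and S.4).

**Theorem 2.**

(a) Every open chain with nonzero nearest-neighbor tunnelings has $g>0$, for any potential. For a chain of $L/2$ double wells with inter-dimer tunneling $0<t\le t_d$ and no potential,

$$
r\ge\frac{\gamma t^2}{6\mathcal N\,(|\tilde U|^2+81t_d^2)\,L^4}.\tag{6}
$$

(b) Every connected lattice has $g>0$ for all on-site potentials outside a set of Lebesgue measure zero.

(c) Consider a periodic lattice of odd side length in dimension $d\ge2$, with tunneling along the vectors $\mathbf e_i$ and $\mathbf e_i+\mathbf e_j$ ($i<j$). Draw one amplitude per direction, independently and uniformly from $[t,2t]$. With probability at least $1-\epsilon$,

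$$
g^{-2}\le L/|\tilde U|^2+L^{10}/(16\epsilon^2t^2).
$$

Part (a) proves, for isolated tubes, the Dicke steady state anticipated throughout the crossover of Ref. [3]. Part (b) shows that arbitrarily weak generic disorder removes the non-Dicke dark states of Refs. [1,9]. Part (c) gives polynomial relaxation times in 2D and 3D, for example on an anisotropic triangular lattice.

*Sharp relaxation rate in a 1D uniform lattice.—* For the uniform open chain with tunneling $t$, set $\ell=L+1$ and $\Gamma_0=\gamma t^2/(t^2+|\tilde U|^2)$. Let $Q_{\ge n}$ equal $Q$ on the sectors with at least $n$ atoms and zero on the others. In particular, $Q_{\ge2}=Q$.

**Theorem 3.** For every initial state and $2\le n\le\mathcal NL$,

$$
\langle Q_{\ge n}\rangle_\tau\le3\langle Q_{\ge n}\rangle_0\,e^{-r_n\tau},\qquad
r_n=\frac{\Gamma_0}{3120\,\mathcal N}\max\Big\{\frac1{\ell^3},\frac{n^2}{\mathcal N^2\ell^4}\Big\}.\tag{7}
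$$

For $n\le L$, the rate cannot be raised above $Ct^2n/(\gamma\ell^3)$, where $C$ is a numerical constant. At fixed $t,U,\gamma,\mathcal N$, the Liouvillian gap on the full Fock space lies between two positive multiples of $L^{-3}$.

The proof is in Secs. S.5 and S.6. Every initial state thus reaches Dicke fidelity $1-\epsilon$ within a time $O(L^3\ln(L/\epsilon))$. The $L^{-5}$ modes of the ring [9] are absent from the open chain at every filling.

Suppose that one spin component outnumbers all the others together by an amount proportional to $L$. The density then stays finite, and Eq. (7) gives a rate of order $L^{-2}$. The spin-wave scaling of Refs. [5,7] therefore holds on the open chain for all such states, including those with many flipped spins, holes, and doublons.

*Reversal of the magnetic correlation.—* For sites $i\ne j$, define

$$
C_{ij}=\sum_{\sigma\ne\sigma'}\langle c_{i\sigma}^\dagger c_{i\sigma'}c_{j\sigma'}^\dagger c_{j\sigma}\rangle .
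$$

On singly occupied sites, this is the population of the triplets $t_0$ minus that of the singlets. The oscillation amplitude measured in Ref. [3] is proportional to $-C_{ij}$ summed over dimers, so $C_{ij}>0$ is ferromagnetic. As in that work, we consider SU($\mathcal N$)-invariant states.

For an open chain, let $t_m$ be the largest tunneling magnitude, and let $M$ be a constant such that

$$
\|f\|\le M\|(h-\omega)f\|\quad\text{for all }\omega\in\mathbb R\text{ and all }f\text{ with }f(L)=0.\tag{8}
$$

A finite $M$ always exists, and $M=2L^2/t$ works for the chains of Eq. (6) (Sec. S.3).

**Corollary 4.** For an SU($\mathcal N$)-invariant initial state on any lattice,

$$
\sum_{i<j}\Big|C_{ij}-\frac{\mathcal N-1}{\mathcal N+1}\langle n_in_j\rangle\Big|\le6\langle Q\rangle_0\,e^{-r\tau}.\tag{9}
$$

On an open chain, suppose that at least two atoms survive forever with probability $p>0$. Then the average of $\sum_xC_{x,x+1}$ over the time window $[\tau,\tau+8t_mM^2]$ is at least $p/(50t_m^2M^2)$ whenever

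$$
\tau\ge\frac2r\ln\frac{250\,\mathcal N^3L^2t_m^2M^2}{p}.\tag{10}
$$

For the uniform chain, $r$ may be replaced by $r_2$.

The proof is in Sec. S.7. The coefficient in Eq. (9), which is $5/7$ for $^{173}$Yb, is the largest that the symmetry allows, and it is the same at all distances. The probability $p$ is at least the initial probability that a given component outnumbers all the others together by two or more, since this excess never decreases.

*Summary and outlook.—* We have obtained a necessary and sufficient condition for the dissipative formation of Dicke states, a relaxation bound for every initial state, and the gap exponent of the uniform open chain. The results concern finite lattices governed by Eq. (1), so photon scattering is not included.

We do not claim that the exponents in Theorem 2 are optimal. For $1\ll n\ll L$, the two bounds in Theorem 3 differ by a factor of at most order $\sqrt L$. Closing this gap and finding the number of surviving atoms for $\mathcal N\ge3$ are left open.

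---

# Supplemental Material

## S.1 Equation of motion for pair observables

On the spin sector with Young diagram $\lambda$, the operator $\sum_{a<b}P_{ab}$ equals the content sum $\sum_i[\binom{\lambda_i}2-(i-1)\lambda_i]$. Hence

$$
2Q=\sum_{i<j}\lambda_i\lambda_j+\sum_i(i-1)\lambda_i .
$$

This vanishes for one row and is at least 2 otherwise. We also use

$$
\Pi_{ab}\le2(\Pi_{ac}+\Pi_{bc}).\tag{S1}
$$

This is immediate in the trivial and sign representations of $S_3$. In the two-dimensional representation, it holds because the three projectors sum to $3/2$.

All our observables conserve the atom number. By linearity, it suffices to bound their time derivatives in a normalized $n$-atom state $\psi$. We work in first quantization and set $\psi_{ab}=\Pi_{ab}\psi$. This vector is symmetric in the positions of $a$ and $b$, and $\sum_{a<b}\|\psi_{ab}\|^2=\langle Q\rangle$. We have $D=\sum_{a<b}\delta_{ab}$, and we define

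$$
D_{ab}=\delta_{ab}+\sum_{c\ne a,b}(\delta_{ac}+\delta_{bc}),\qquad Z=\sum_{a<b}\langle\psi_{ab},D_{ab}\psi_{ab}\rangle .
$$

Let $X$ be a Hermitian operator on symmetric two-atom orbital functions, extended by zero to antisymmetric ones. Let $A=\sum_{a<b}X_{ab}$.

The evolution between jumps is generated by $H_{\rm eff}=\sum_ah_a+\tilde UD$. The part $D-D_{ab}$ commutes with $X_{ab}$ and contributes $-2\gamma\langle X_{ab}(D-D_{ab})\rangle$ to the time derivative. The jump term contributes

$$
2\gamma\sum_{c<d}\ \sum_{\substack{a<b\\ a,b\notin\{c,d\}}}\langle\delta_{cd}X_{ab}\rangle=2\gamma\sum_{a<b}\langle X_{ab}(D-D_{ab})\rangle .
$$

These two contributions cancel, and we obtain

$$
\frac{d\langle A\rangle}{d\tau}=\sum_{a<b}\Big[\langle\psi_{ab},i[h_2,X]\psi_{ab}\rangle+2\,{\rm Im}\langle X\psi_{ab},\tilde UD_{ab}\psi_{ab}\rangle\Big].\tag{S2}
$$

Here and below, two-atom operators applied to $\psi_{ab}$ act on $a$ and $b$. Taking $X=1$ gives

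$$
d\langle Q\rangle/d\tau=-2\gamma Z.\tag{S3}
$$

If $X=X^{(n)}$ depends on the atom number, the jump term contains $X^{(n-2)}$. For $n\ge4$, Eq. (S2) then acquires the additional term

$$
2\gamma\sum_{a<b}\langle\psi_{ab},(D-D_{ab})(X^{(n-2)}-X^{(n)})\psi_{ab}\rangle.\tag{S4}
$$

## S.2 Decay of the singlet number on a general lattice

We use the spectral factorization theorem [12] in the following form. A monic quadratic matrix polynomial with Hermitian coefficients that is positive semidefinite for all real $\omega$ equals $(\omega-G)^\dagger(\omega-G)$ for some matrix $G$.

**Lemma.** Let $k$ and $Y$ be Hermitian matrices with $(\omega-k)^2+Y\ge0$ for all real $\omega$. Then there is a Hermitian $X$ with

$$
X^2+i[k,X]=Y,
$$

and $\|X\|^2$ is at most the largest eigenvalue of $Y$.

*Proof.* Factorize the polynomial. The linear terms give $G+G^\dagger=2k$, so $G=k+iX$ with $X$ Hermitian. The constant terms give the identity. The norm bound follows because $i[k,X]$ has zero expectation in each eigenvector of $X$. ∎

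*Proof of Theorem 1.* By Eq. (4), the lemma applies on the symmetric subspace with $k=h_2$ and $Y=|\tilde U|^2\delta-g^2$. It gives $\|X\|\le|\tilde U|$. We insert this $X$ into Eq. (S2) and complete the square:

$$
\begin{aligned}
\frac{d\langle A\rangle}{d\tau}
&=-g^2\langle Q\rangle+\sum_{a<b}\Big[|\tilde U|^2\|\delta\psi_{ab}\|^2-\|X\psi_{ab}\|^2+2\,{\rm Im}\langle X\psi_{ab},\tilde UD_{ab}\psi_{ab}\rangle\Big]\\
&\le-g^2\langle Q\rangle+|\tilde U|^2\sum_{a<b}\Big[\|\delta\psi_{ab}\|^2+\|D_{ab}\psi_{ab}\|^2\Big].
\end{aligned}
$$

A site holds at most $\mathcal N$ atoms, so $D_{ab}\le2(\mathcal N-1)$ on the support of $\psi_{ab}$. The last sum is therefore at most $(2\mathcal N-1)Z$.

Set $F=A+\beta Q$ with $\beta=\mathcal N|\tilde U|^2/\gamma$. Equation (S3) gives

$$
d\langle F\rangle/d\tau\le-g^2\langle Q\rangle .
$$

Since $\beta\ge2|\tilde U|\ge2\|X\|$, we have $\beta Q/2\le F\le3\beta Q/2$. Thus $\langle F\rangle$ decays at least at the rate $2g^2/(3\beta)=r$, which proves Eq. (5).

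If $g=0$, a minimizer of Eq. (4) times a spin singlet is an eigenstate of $H$ that every jump operator annihilates. It is stationary and has $Q=1$. ∎

For one double well, write $\varphi=\alpha s+\alpha_+d_++\alpha_-d_-$. Here $s$ has one atom on each site, and $d_\pm$ are the even and odd doublon states. The operator $h_2$ only couples $s$ to $d_+$, with amplitude $-2t_d$. The bracket in Eq. (4) is then at least

$$
4t_d^2+(|\tilde U|^2-16t_d^2)|\alpha_+|^2+(|\tilde U|^2-4t_d^2)|\alpha_-|^2 .
$$

It equals $4t_d^2$ at $\varphi=s$ and $\omega=0$. Hence $g=2t_d$ for $|\tilde U|\ge4t_d$.

## S.3 Open chains

No eigenvector of an open chain vanishes at the last site, by the three-term recursion. In Eq. (8), it suffices to consider the minimizing $\omega$, which satisfies $|\omega|\le\|h\|$. Compactness then gives a finite $M$.

**From one atom to two.** Let $\varphi$ be symmetric, and let $\varphi_<$ be its restriction to $x<y$, extended by zero. It vanishes on the line $x=L$. Expanding in eigenvectors of $h$ in the variable $y$ and applying Eq. (8) in $x$ gives

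$$
\|\varphi_<\|\le M\|(h_2-\omega)\varphi_<\|.\tag{S5}
$$

Let $\xi=(h_2-\omega)(\varphi-\delta\varphi)$. The function $(h_2-\omega)\varphi_<$ equals $\xi$ for $x<y$, equals $\xi/2$ for $x=y$, and vanishes for $x>y$. Its squared norm is thus at most $\|\xi\|^2/2$, and so $\|\varphi-\delta\varphi\|\le M\|\xi\|$.

In Eq. (4), we may assume $|\omega|\le2\|h\|$. Then

$$
\|\varphi\|\le M\|(h_2-\omega)\varphi\|+(1+4\|h\|M)\|\delta\varphi\| .
$$

The Cauchy-Schwarz inequality yields

$$
g^{-2}\le M^2+(1+4\|h\|M)^2/|\tilde U|^2,\tag{S6}
$$

so $g>0$.

**The dimerized chain.** Here $\|h\|\le2t_d$. Let $f(L)=0$, $|\omega|\le2t_d$, and $\eta=(h-\omega)f$. Write $f_e$ and $f_o$ for the parts of $f$ on even and odd sites.

Set $J=L/2$ and $f_j=f(2j)$, with $f_0=f_J=f_{J+1}=0$. On even sites, the equation $(h^2-\omega^2)f=(h+\omega)\eta$ reads

$$
f_{j-1}+f_{j+1}-zf_j=\zeta_j\quad(1\le j\le J),\qquad z=\frac{\omega^2-t^2-t_d^2}{t\,t_d},
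$$

where $\|\zeta\|\le4\|\eta\|/t$.

If $|z|\le2$, then $f_j=\sum_{i>j}U_{i-j-1}(z/2)\zeta_i$, where the Chebyshev polynomials satisfy $|U_m|\le m+1$. If $|z|>2$, the distance from $z$ to the spectrum of the $J$-site chain is at least $2-2\cos[\pi/(J+1)]\ge J^{-2}$. In both cases,

$$
\|f_e\|\le J^2\|\zeta\|\le L^2\|\eta\|/t .
$$

For the odd sites, we distinguish two cases.

- If $|\omega|\ge t_d/L$, we use ${\rm Re}\langle f_o-f_e,\eta\rangle=-\omega(\|f_o\|^2-\|f_e\|^2)$. This gives $\|f\|^2\le2\|f_e\|^2+L\|f\|\|\eta\|/t_d$, and hence $\|f\|\le\sqrt2\|f_e\|+L\|\eta\|/t_d$.
- If $|\omega|<t_d/L$, we solve the triangular system $t_df(x-1)+tf(x+1)=-\eta(x)-\omega f(x)$ for even $x$. Its inverse has norm at most $J/t_d$, because $t\le t_d$. Hence $\|f_o\|\le L\|\eta\|/(2t_d)+\|f_e\|/2$.

In either case, $\|f\|\le2L^2\|\eta\|/t$, so we may take $M=2L^2/t$. Since $1+4\|h\|M\le9t_dM$, Eqs. (5) and (S6) give Eq. (6). This proves Theorem 2(a). ∎

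## S.4 Higher dimensions

*Proof of Theorem 2(b).* We have $g=0$ exactly when the maps $\delta h_2^m$, $0\le m<L^2$, have a common null vector in the symmetric subspace. This rank condition is the vanishing of a set of polynomials in the potential. It is therefore enough to find one potential with $g>0$.

Take the potential $\lambda v_x$ with distinct $v_x$ and large $\lambda$. The eigenvalues of $h$ are $\varepsilon_k=\lambda v_k+O(1)$. At a site $x$ at graph distance $m$ from $k$, perturbation theory gives the eigenvector

$$
u_k(x)=\lambda^{-m}\sum_{\text{shortest paths }k\to x}\ \prod_{\text{steps }y'\to y}\frac{h_{yy'}}{v_k-v_y}+O(\lambda^{-m-1}).
$$

Different shortest paths have different vertex sets, so they give different monomials in the variables $(v_k-v_y)^{-1}$. Each path sum is thus a nonzero rational function of $v$.

Choose $v$ so that all these sums are nonzero and all $v_k+v_l$ with $k\le l$ are distinct. For large $\lambda$, the symmetric spectrum of $h_2$ is then simple. The diagonal of each eigenfunction is proportional to $u_k(x)u_l(x)\ne0$, so $g>0$. ∎

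*Proof of Theorem 2(c).* Let $L=b^d$ with $b\ge3$ odd. A pair of lattice momenta can be written uniquely as $\mathbf p\pm\mathbf q$, with lattice momenta $\mathbf p$ and $\mathbf q$. Symmetric states are labeled by $\mathbf p$ and by $\mathbf q$ up to sign. Their energies are

$$
E_{\mathbf p\mathbf q}=-4\sum_{\mathbf e}t_{\mathbf e}\cos(\mathbf p\cdot\mathbf e)\cos(\mathbf q\cdot\mathbf e).
$$

The values $\cos(\mathbf q\cdot\mathbf e)$ determine all $\cos q_i$ and all $\sin q_i\sin q_j$, and hence determine $\mathbf q$ up to sign. Distinct cosines differ by at least $8/b^2$. Also, $|\cos(\mathbf p\cdot\mathbf e)|\ge1/b$ because $b$ is odd.

For $\mathbf q'\ne\pm\mathbf q$, some $t_{\mathbf e}$ therefore has a coefficient of modulus at least $32/b^3$ in $E_{\mathbf p\mathbf q}-E_{\mathbf p\mathbf q'}$. This difference is smaller than $\eta$ in modulus with probability at most $\eta b^3/(16t)$. There are at most $L^3$ triples $(\mathbf p,\mathbf q,\mathbf q')$. With probability at least $1-\epsilon$, all spacings at fixed $\mathbf p$ are thus at least

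$$
\eta=16\epsilon t/(L^3b^3).
$$

At fixed $\mathbf p$, the operator $\delta$ projects onto a single vector, whose components all have modulus at least $L^{-1/2}$. At most one level lies at distance less than $\eta/2$ from $\omega$. The part $\varphi'$ of $\varphi$ on the other levels obeys $\|\varphi'\|\le2\|(h_2-\omega)\varphi\|/\eta$. The remaining amplitude is at most $\sqrt L(\|\delta\varphi\|+\|\varphi'\|)$. Hence

$$
\|\varphi\|\le\sqrt L\,\|\delta\varphi\|+4\sqrt L\,\|(h_2-\omega)\varphi\|/\eta .
$$

This gives $g^{-2}\le L/|\tilde U|^2+16L/\eta^2$, and $b^6\le L^3$ completes the proof. ∎

## S.5 Lower bound on the rate in a uniform chain

We set $t=1$ and define

$$
\kappa=\frac1\ell\max\Big\{1,\frac n{2\mathcal N}\Big\},\qquad \mu_n=\min\Big\{\ell^3,\frac{\mathcal N^2\ell^4}{n^2}\Big\}\ge\ell^2 .
$$

We replace $X$ by an explicit operator $K$. It is a regularized lattice version of the Aharonov-Bohm time-of-arrival operator [13] for the relative motion of a pair.

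**Construction.** Let $\mathcal E$ extend $\varphi(x,y)$ to a function that is odd and $2\ell$-periodic in each variable, with a factor $1/2$. It is an isometry, and it intertwines $h$ on the chain with $h$ on the ring of $2\ell$ sites.

On the ring, the velocity $(vf)(x)=-i[f(x+1)-f(x-1)]$ commutes with $h$ and satisfies $v^2=4-h^2$. Set

$$
w=v_1-v_2,\qquad R=(v_1^2+v_2^2+\kappa^2)^{-1},\qquad W=(v_1^2+v_2^2)R .
$$

Then $\|w^2R\|\le2$ and $\|wR\|\le1/\kappa$. Through $v^2=4-h^2$, the operator $W$ is also defined on the chain.

Let $\theta$ multiply by the periodic sawtooth $\theta(x-y)$, with $\theta(0)=0$ and $\theta(m)=m-\ell$ for $0<m<2\ell$. Its increments are $\theta(m+1)-\theta(m)=1-\ell(\delta_{m,0}+\delta_{m+1,0})$. Therefore

$$
i[h_2,\theta]=w-\ell(\tilde\delta w+w\tilde\delta),
$$

where $\tilde\delta$ projects onto $x=y$ on the ring. We define

$$
K=-\tfrac12\,\mathcal E^\dagger(\theta wR+wR\theta)\mathcal E,\qquad \|K\|\le\frac\ell\kappa\le\min\Big\{\ell^2,\frac{2\mathcal N\ell^2}{n}\Big\}.\tag{S7}
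$$

This operator commutes with the exchange of $x$ and $y$, and we restrict it to symmetric functions.

For symmetric $\varphi$, the function $wR\mathcal E\varphi$ is antisymmetric, so $\tilde\delta$ annihilates it. The term $v_1v_2R$ has zero expectation in $\mathcal E\varphi$ by parity. Finally, $\|\tilde\delta\mathcal E\varphi\|=\|\delta\varphi\|/\sqrt2$. These facts give

$$
\begin{aligned}
\langle\varphi,i[h_2,K]\varphi\rangle&=-\langle\varphi,W\varphi\rangle+\ell\,{\rm Re}\langle\tilde\delta\mathcal E\varphi,w^2R\mathcal E\varphi\rangle\\
&\le-\langle\varphi,W\varphi\rangle+\sqrt2\,\ell\,\|\delta\varphi\|\|\varphi\|.
\end{aligned}\tag{S8}
$$

**Pauli principle.** Call a one-atom mode slow if $v^2<\kappa^2$, and fast otherwise. Mode $j$ has speed $2\sin(\pi j/\ell)\ge4\min(j,\ell-j)/\ell$. If $\kappa=1/\ell$, no mode is slow. Otherwise, at most $\kappa\ell/2=n/(4\mathcal N)$ modes are slow. In both cases, the number $n_s$ of slow atoms is at most $n/4$.

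The slow and fast labels of the atoms commute with all $\Pi_{ab}$ and with $W$, so we may fix them. Let $Q_{ss}$ and $Q_{sf}$ be the slow-slow and slow-fast parts of $Q$. Averaging Eq. (S1) over fast atoms $c$ gives

$$
Q_{ss}\le\frac{2n_s}{n-n_s}Q_{sf}\le Q_{sf}.
$$

Hence $Q-Q_{ss}\ge Q/2$. Since $W\ge1/2$ on every pair containing a fast atom,

$$
\sum_{a<b}\langle\psi_{ab},W\psi_{ab}\rangle\ge\langle Q\rangle/4.\tag{S9}
$$

**Collisions.** The diagonal matrix element of $(v^2+\kappa^2)^{-1}$ on the ring is

$$
\frac1{2\ell}\sum_{j=0}^{2\ell-1}\frac1{4\sin^2(\pi j/\ell)+\kappa^2}
\le\frac1{\ell\kappa^2}+\frac2\ell\int_0^\infty\frac{dj}{16j^2/\ell^2+\kappa^2}\le\frac2\kappa .
$$

Let $\Lambda$ project onto either the line $x=y$ or a line $x=x_0$ for the chain. Then $\Lambda\mathcal E^\dagger=\mathcal E^\dagger\tilde\Lambda$, where $\tilde\Lambda$ projects onto $x=\pm y$ or $x=\pm x_0$ on the ring. This projector commutes with $\theta$ and selects at most two values of $x$ for each $y$. Bounding the norm by the trace at fixed $y$, we find

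$$
\|\tilde\Lambda wR\|^2\le2\|\tilde\Lambda(v_1^2+\kappa^2)^{-1}\tilde\Lambda\|\le8/\kappa .
$$

Thus $\|\Lambda K\|^2\le8\ell^2/\kappa$. By exchange symmetry, the same bound holds for lines $y=y_0$.

Once the positions of the other atoms are fixed, $D_{ab}$ is a sum of $2n-3$ such projectors. This gives $KD_{ab}K\le16n\ell^2/\kappa\le32\mathcal N\ell^3$.

Alternatively, $D_{ab}\le2\mathcal N+1$ on the support of $K\psi_{ab}$, because the other atoms still obey the Pauli principle. With Eq. (S7), this gives the constant $12\mathcal N^3\ell^4/n^2$. The two estimates together imply

$$
\langle K\psi_{ab},D_{ab}K\psi_{ab}\rangle\le32\mathcal N\mu_n\|\psi_{ab}\|^2.\tag{S10}
$$

**Dependence on the atom number.** Fermi statistics gives $\delta_{ac}\Pi_{ac}\psi=\delta_{ac}\psi$. By Eq. (S1),

$$
Z=\sum_{a<c}\Big\langle\delta_{ac}\Big[\Pi_{ac}+\sum_{b\ne a,c}(\Pi_{ab}+\Pi_{bc})\Big]\Big\rangle\ge\frac n2\langle D\rangle .
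$$

For $n\ge4$, Eq. (S7) gives $\|K^{(n-2)}-K^{(n)}\|\le6\mathcal N\ell^2/n$. The term (S4) is therefore at most $6\gamma\mathcal N\ell^2n\langle D\rangle\le12\gamma\mathcal N\ell^2Z$.

**Decay rate.** Let $A=\sum_{a<b}K^{(n)}_{ab}$. Equations (S2) and (S8)–(S10), with the Cauchy-Schwarz inequality, give

$$
\begin{aligned}
\frac{d\langle A\rangle}{d\tau}
&\le-\frac{\langle Q\rangle}4+\Big(\sqrt2\,\ell+2|\tilde U|\sqrt{32\mathcal N\mu_n}\Big)\sqrt{\langle Q\rangle Z}+12\gamma\mathcal N\ell^2Z\\
&\le-\frac{\langle Q\rangle}8+520\,\mathcal N\mu_n(1+|\tilde U|^2)Z .
\end{aligned}
$$

The second line uses $xy\le x^2/16+4y^2$ twice, and $2\gamma\le1+|\tilde U|^2$.

Fix a threshold $n_*$, and set $F=A+\beta Q$ with $\beta=260\mathcal N\mu_{n_*}/\Gamma_0$. Since $\beta\ge2\ell^2$, we have $\beta Q/2\le F\le3\beta Q/2$ in every sector. Since $\mu_n$ is nonincreasing, Eq. (S3) gives $d\langle F\rangle/d\tau\le-\langle Q\rangle/8$ in every sector with $n\ge n_*$.

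Setting $F$ to zero below $n_*$ only removes a nonnegative jump contribution from this derivative. The truncated observable therefore decays at least at the rate $1/(12\beta)=r_{n_*}$. This proves Eq. (7). ∎

## S.6 Slow states and the Liouvillian gap

**Slow states.** We keep $t=1$. Let $H_\infty$ be the tunneling projected onto states without double occupancy. On an open chain, it moves the atoms as free spinless fermions and leaves the ordered spin sequence unchanged [14].

For $2\le n\le L$, let $\phi$ be the product of the spinless Fermi sea and a spin wave in which the $a$th spin is flipped with amplitude $\sqrt{2/n}\cos[\pi(a-\frac12)/n]$. These amplitudes sum to zero, so $Q\phi=(n/2)\phi$. Moreover,

$$
H_{\rm eff}\phi=E_0\phi+u,
$$

where $E_0$ is real and $u$ has exactly one doublon.

A bond singlet produces a doublon on either end of the bond with amplitude $\sqrt2$, and a triplet produces none. Each site belongs to at most two bonds. Hence $\|u\|^2$ is at most 8 times the mean number of bond singlets.

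Two consecutive spins form a singlet with probability at most $\pi^2/n^3$. With $u_k(x)=\sqrt{2/\ell}\sin(\pi kx/\ell)$, the mean number of bonds with both sites occupied is

$$
\sum_x\sum_{k<l\le n}|u_k(x)u_l(x+1)-u_l(x)u_k(x+1)|^2\le\ell\,\frac{n^2}2\Big(\frac{4\pi n}{\ell^2}\Big)^2 .
$$

Consequently, $\|u\|^2\le64\pi^4n/\ell^3$.

The difference $e=(e^{-iH_{\rm eff}\tau}-e^{-iE_0\tau})\phi$ satisfies

$$
\frac{d\|e\|^2}{d\tau}\le-2\gamma\|D^{1/2}e\|^2+2\|u\|\|D^{1/2}e\|\le\frac{\|u\|^2}{2\gamma}.
$$

At $\tau_0=\gamma\ell^3/(128\pi^4n)$, we thus have $\|e\|\le1/2$, and so $\langle Q_{\ge n}\rangle_{\tau_0}\ge\langle Q_{\ge n}\rangle_0/4$. Any rate valid in Eq. (7) is therefore at most $(\ln12)/\tau_0$.

**The gap.** The Liouvillian is block triangular in the atom number. Its eigenvalues are $-i(E-E'^*)$, where $E$ and $E'$ are eigenvalues of $H_{\rm eff}$ [5,7]. The gap, defined as the smallest nonzero decay rate, is thus the smallest nonzero $|{\rm Im}\,E|$.

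The operator $H_{\rm eff}$ commutes with $Q$ and is Hermitian on its kernel. Applying Eq. (7) to an eigenvector with $Q>0$ gives $|{\rm Im}\,E|\ge r_2/2$. This is the lower bound.

For the upper bound, take $n=2$ and the singlet sector. Then $\phi$ is the nondegenerate ground state of $H_\infty$. Both $E_0+4$ and the spacing to the next level are of order $L^{-2}$.

Let $B=\delta h_2(1-\delta)$. Since $h_2+4\ge0$ and $\delta h_2\delta=0$, the Schur complement gives $B^\dagger B\le4(H_\infty+4)$. On the states without doublons that are orthogonal to $\phi$, it follows that

$$
\|(H_\infty-E_0)^{-1}\|=O(L^2),\qquad\|B(H_\infty-E_0)^{-1}\|=O(L).
$$

Let $H'$ be the compression of $H_{\rm eff}$ to $\phi^\perp$. Consider the disk $|z-E_0|\le2\|u\|^2/\gamma$, whose radius is $O(L^{-3})$. Suppose that $(H'-z)\xi=f$ with $f=\delta f$.

The component of this equation without doublons gives $\|\xi\|\le O(L^{-1})\|\xi\|+O(L)\|\delta\xi\|$. Hence $\|\xi\|=O(L)\|\delta\xi\|$ for large $L$. The imaginary part of the scalar product with $\xi$ then gives

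$$
\gamma\|\delta\xi\|^2\le\|\delta\xi\|\|f\|+O(L^{-1})\|\delta\xi\|^2 .
$$

Thus $\|\delta\xi\|\le2\|f\|/\gamma$ for large $L$.

The case $f=0$ shows that $H'-z$ is invertible on the disk. The case $f=u$ shows that the continuous map

$$
z\mapsto E_0-\langle u,(H'-z)^{-1}u\rangle
$$

sends the disk into itself. By Brouwer's theorem, it has a fixed point $z$. This is an eigenvalue of $H_{\rm eff}$, with eigenvector $\phi-(H'-z)^{-1}u$. Its imaginary part is $O(L^{-3})$, and it is nonzero by the lower bound. This completes the proof of Theorem 3. ∎

## S.7 Magnetic correlation

The operator that defines $C_{ij}$ is the sum of $P_{ab}-\Delta_{ab}$ over pairs with one atom at $i$ and one at $j$. Here $\Delta_{ab}$ projects onto equal spin components. The norm of this operator is at most $\mathcal N^2$.

Equation (1) preserves SU($\mathcal N$) invariance. Averaging $\Delta_{ab}$ over SU($\mathcal N$) gives $2(1-\Pi_{ab})/(\mathcal N+1)$. Therefore

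$$
C_{ij}=\frac{\mathcal N-1}{\mathcal N+1}\langle n_in_j\rangle-\frac{2\mathcal N}{\mathcal N+1}s_{ij},
$$

where $s_{ij}\ge0$ is the mean number of singlets between the two sites. Since $\sum_{i<j}s_{ij}\le\langle Q\rangle$, Eq. (9) follows from Eq. (5).

On a chain, Eq. (S5) also holds for antisymmetric $\varphi$. Let $\nu$ project onto $|x-y|=1$. The diagonal part of $h_2\varphi_<$ has norm at most $2t_m\|\nu\varphi_<\|$. Hence

$$
\|\varphi\|^2\le M^2\big[\|(h_2-\omega)\varphi\|^2+4t_m^2\|\nu\varphi\|^2\big].
$$

The lemma of Sec. S.2, applied on the antisymmetric subspace, gives an $X$ with $\|X\|\le2t_m$ and

$$
4t_m^2\nu\ge M^{-2}+i[h_2,X].
$$

Under free evolution, the last term is a time derivative. The average of $\nu$ over any window of length $8t_mM^2$ is therefore at least $1/(8t_m^2M^2)$.

Dicke states evolve freely and have antisymmetric orbital wave functions. The same lower bound thus holds for $\sum_xn_xn_{x+1}=\sum_{a<b}\nu_{ab}$ in any Dicke state with at least two atoms.

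Let $q=\langle Q\rangle_\tau$, and let $P_D$ project onto the Dicke manifold. By the gentle measurement lemma [15], $\rho(\tau)$ and $P_D\rho(\tau)P_D$ differ by at most $2\sqrt q$ in trace norm. The later evolution does not increase this distance. The projected state is SU($\mathcal N$) invariant and has weight at least $p-q$ on $n\ge2$.

Since $(\mathcal N-1)/(\mathcal N+1)\ge1/3$, the window average of $\sum_xC_{x,x+1}$ is at least

$$
\frac{p-q}{24t_m^2M^2}-2\mathcal N^2L\sqrt q .
$$

Equations (5) and (10) give $\sqrt q\le p/(200\mathcal N^2Lt_m^2M^2)$. Taking $f$ supported on the first site in Eq. (8) shows that $t_mM\ge1$, so $q\le10^{-4}p$. The displayed bound is then at least $p/(50t_m^2M^2)$. For the uniform chain, the same argument applies with Eq. (7) in place of Eq. (5). This proves Corollary 4. ∎
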